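# A short proof of the diffusion limit for tangent pCN on high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkeir and Grafke proved that the longitudinal and transverse coordinates of tangent preconditioned Crank–Nicolson (pCN) on a shifted sphere converge jointly to independent Ornstein–Uhlenbeck processes. We give a short proof. Completing a square makes the geometric cancellations exact. The accepted step is then, up to negligible errors, a small exponential tilt of an even density, which gives the drift and covariance of both coordinates at once. The argument covers a larger class of proposals, including tangent MALA, and also yields the other three theorems of their paper.

## 1. Results

### The chain

Fix $\delta,\kappa>0$, and let $b=\delta\sqrt d\,e_1$ and $r=\kappa\sqrt d$. The target $\pi_d$ has density proportional to $e^{-\langle x,b\rangle}$ on the sphere $\{x\in\mathbb R^d:|x|=r\}$. This is the model of [SG] in the variable $x=z-b$, rotated so that their transverse direction $e_\perp$ is $e_2$. Throughout, $d$ is large.

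The chain has parameters $c\in\mathbb R$ and $\sigma>0$. At the state $x$, let $P$ be the orthogonal projection onto $x^\perp$, and draw
$$v=cPb+\sigma P\xi,\qquad \xi\sim\mathcal N(0,I_d).$$
If $|v|\ge r$, the step *fails*: we set $R=-\infty$ and stay at $x$. Otherwise it *succeeds*, and we propose
$$x'=Cx+v,\qquad C=\sqrt{1-|v|^2/r^2}.$$
Primes denote quantities at $x'$. With $v'=P'(x-x')$, the log acceptance ratio is
$$R=-\langle x'-x,b\rangle+\frac{|v-cPb|^2-|v'-cP'b|^2}{2\sigma^2}.\tag{1}$$
The proposal is accepted with probability $A(R)$, where $A(y)=\min(1,e^y)$. *Tangent pCN* is the case $\sigma=\beta$, $c=\sqrt{1-\beta^2}-1$.

Let $t_*\in(-1,0)$ solve $t_*+\delta\kappa(1-t_*^2)=0$, and put
$$p=\sqrt{1-t_*^2},\qquad \tau=\delta p,\qquad s=\tau^2+\kappa^{-2},\qquad V=\frac{p^4}{1+t_*^2}.$$
The relation $t_*=-\delta\kappa p^2$ gives
$$\frac{\delta t_*}{\kappa}=-\tau^2,\qquad \frac{t_*}{p}=-\kappa\tau,\qquad \kappa^2p^2=\frac1s,\qquad \frac{\kappa^2V}{p^2}=\frac1{s+\tau^2}.\tag{2}$$
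Write $t=x_1/r$. The longitudinal and transverse coordinates are
$$\zeta=\sqrt d\,(t-t_*),\qquad X=x_2.$$
Finally, let $\phi$ and $\Phi$ be the standard normal density and distribution function. For $\lambda\ge0$ put
$$\alpha(\lambda)=\int_{\mathbb R}\phi\big(|y|+\tfrac\lambda2\big)\,dy=2\Phi(-\tfrac\lambda2),$$
$$K(\lambda)=\int_{\mathbb R}y^2\phi\big(|y|+\tfrac\lambda2\big)\,dy=\big(2+\tfrac{\lambda^2}2\big)\Phi(-\tfrac\lambda2)-\lambda\phi(\tfrac\lambda2).$$

### The known result

Convergence of processes means weak convergence in the Skorokhod space $D([0,\infty),\mathbb R^2)$.

**Theorem A** (Shkeir and Grafke [SG, Theorem 3]). *Fix $\ell>0$ and run tangent pCN with $\beta=\ell d^{-1/6}$, started from $\pi_d$. Put*
$$\lambda=\tfrac14|1-s|\tau\ell^3,\qquad h=\Big(\frac{\tau}{\delta\kappa}\Big)^2\ell^2K(\lambda),\qquad h_\perp=\ell^2\alpha(\lambda).$$
*Then $(\zeta,X)$, observed at step $\lfloor d^{1/3}u\rfloor$, converges to a pair $(S,S_\perp)$ of independent stationary Ornstein–Uhlenbeck processes:*
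$$dS=-\frac{h}{2V}S\,du+\sqrt h\,dB,\qquad S(0)\sim\mathcal N(0,V),$$
$$dS_\perp=-\frac{sh_\perp}{2}S_\perp\,du+\sqrt{h_\perp}\,dB_\perp,\qquad S_\perp(0)\sim\mathcal N(0,1/s).$$

In [SG], $\lambda$ and $V$ are called $\sigma_\ell$ and $\sigma_{t^*}^2$. They assume $s\ne1$, which we do not need. Maximising $h_\perp$ and $h$ gives their optimal acceptance rates $0.574$ and $0.712$.

The proof in [SG, Appendix A.3] is the only one I know. Related simplifications of optimal scaling theory address other statements. The symmetry arguments of [VK] and [DSZ] give acceptance rates and squared jump distances for product targets. The Dirichlet form method of [ZBK] gives process limits for random walk Metropolis.

### What is new

The main contribution is the proof in Sections 2–5. It rests on two observations.

1. **The cancellations are exact.** The single constant
$$\Delta=\sigma^2+2c+sc^2$$
controls both the bias of the proposal and the slope of the log acceptance ratio. Isolating it replaces the third-order expansion of the projection, the term-by-term matching of orders, and the large-deviation event of [SG, Lemmas 7 and 10].

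2. **The accepted step is a tilted even law.** A small tilt of an even density has first moment equal, to first order, to the second-moment matrix times the tilt. This replaces the expansion of $A$ across its corner and the separate longitudinal, transverse and mixed calculations of [SG, Lemma 11, Proposition 4, Section A.3.3]. It also explains why the same $K$ appears in the drift and the variance.

The same proof gives a more general statement. Put
$$Y=(\kappa\zeta/p,\;X),\qquad H=\operatorname{diag}(s+\tau^2,\,s),\qquad \Sigma_a=\operatorname{diag}\big(K(|a|),\,\alpha(|a|)\big).$$

**Theorem B.** *Let $c$ and $\sigma$ depend on $d$ in such a way that*
$$c\to0,\qquad\sigma\to0,\qquad\sigma\sqrt d\to\infty,\qquad a_d:=-\frac{\tau\sqrt d\,\Delta}{\sigma}\to a\in\mathbb R.\tag{3}$$
*Suppose the initial value of $Y$ converges in law. Then $Y$, observed at step $\lfloor u/\sigma^2\rfloor$, converges to the solution of*
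$$d\mathcal Y=-\tfrac12\Sigma_aH\mathcal Y\,du+\Sigma_a^{1/2}\,dB$$
*with the limiting initial law, where $B$ is a planar Brownian motion.*

Section 6 gives further examples and derives Theorems 1, 2 and 4 of [SG].

**Credit.** The Gaussian/chi-square splitting of the noise and the use of Laplace's method follow [SG]. Formula (7) below rearranges their Proposition 2. Our completed square extends an identity in their proof of Theorem 4, where $\Delta=0$. The reflection identity in Lemma 3 is classical, and [SG] use it to evaluate their Gaussian integrals. It is the Gaussian case of the Metropolis symmetry exploited in [VK]. Differentiating a density instead of an integrand is the familiar likelihood-ratio method. No result of these papers is assumed below.

### The diffusion criterion

Like [SG], we use the textbook criterion for convergence of Markov chains to a diffusion ([SV, Section 11.2]; [EK, Chapter 7, Corollary 4.2]). We need only the following case.

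> Let $\varepsilon_d\to0$ be positive. For each $d$, consider a time-homogeneous Markov chain on $\mathbb R^2$, and let $I$ be its one-step increment from $y$. Suppose that, for constant matrices $\Lambda,\Sigma$ and uniformly for $y$ in bounded sets,
> $$\varepsilon_d^{-1}\mathbb E_y[I]\to-\Lambda y,\qquad \varepsilon_d^{-1}\mathbb E_y[II^\top]\to\Sigma,\qquad \varepsilon_d^{-1}\mathbb E_y|I|^4\to0.$$
> If the initial laws converge, then the chain at step $\lfloor u/\varepsilon_d\rfloor$ converges to the solution of $d\mathcal Y=-\Lambda\mathcal Y\,du+\Sigma^{1/2}dB$ with the limiting initial law.

The fourth-moment condition takes care of the truncations and large jumps in the general statement. The martingale problem is well posed because the equation is linear.

## 2. Exact formulas for one step

Let $N=(N_1,N_2)$ be the first two coordinates of $P\xi$. Define
$$q=1+\frac c{\kappa^2},\qquad F=\sigma^2\frac{|P\xi|^2-d}{\sqrt d}+2c\sigma\delta N_1-c^2\delta^2(t+t_*)\zeta,\qquad G=\sqrt d\,\Delta+F.$$

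**Lemma 1.** *The step succeeds if and only if $G<\kappa^2q^2\sqrt d$. In that case, with $D=\sqrt d\,(C-q)$,*
$$\kappa^2(C+q)D=-G,\tag{4}$$
$$\kappa(\zeta'-\zeta)=\sigma N_1+c\Big(\frac1{\kappa^2}-\frac{\delta(t+t_*)}\kappa\Big)\kappa\zeta+\kappa tD,\tag{5}$$
$$X'-X=\sigma N_2+c\Big(\frac1{\kappa^2}-\frac{\delta t}\kappa\Big)X+\frac{DX}{\sqrt d},\tag{6}$$
$$R=-\frac{\delta\kappa(\zeta'-\zeta)}{\sigma^2}\Big(\sqrt d\,\Delta+cD-\frac{c^2\delta(\zeta+\zeta')}{2\kappa}\Big).\tag{7}$$

*Proof.* We have $|Pb|^2=\delta^2d(1-t^2)$ and $\langle Pb,P\xi\rangle=\delta\sqrt d\,N_1$. Hence
$$\frac{|v|^2}{d}=\sigma^2+c^2\tau^2+\frac F{\sqrt d}=\kappa^2(1-q^2)+\frac G{\sqrt d}.\tag{8}$$
Thus $1-|v|^2/r^2=q^2-G/(\kappa^2\sqrt d)$. This gives the success condition and (4).

Since $Pb=b-(\delta t/\kappa)x$,
$$x'-x=\sigma P\xi+cb+\Big(\frac c{\kappa^2}-\frac{c\delta t}\kappa+\frac D{\sqrt d}\Big)x.$$
The second coordinate is (6). The first is
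$$\kappa(\zeta'-\zeta)=\sigma N_1+\frac{c\sqrt d}{\kappa}\big(t+\delta\kappa(1-t^2)\big)+\kappa tD.$$
This is (5), because $t+\delta\kappa(1-t^2)=(t-t_*)\big(1-\delta\kappa(t+t_*)\big)$.

Finally, $v=x'-Cx$ and $v'=x-Cx'$. So $|v|=|v'|$ and $v-v'=(1+C)(x'-x)$. Put $g=\langle x'-x,b\rangle=\delta\kappa\sqrt d\,(\zeta'-\zeta)$. Then $|Pb|^2-|P'b|^2=g\delta(t+t')/\kappa$, and (1) becomes
$$R=-\frac g{\sigma^2}\Big(\sigma^2+c(1+C)-\frac{c^2\delta(t+t')}{2\kappa}\Big).\tag{9}$$
The bracket is affine in $(C,t,t')$, and by (2) it equals $\Delta$ at $(q,t_*,t_*)$. This gives (7). ∎

We also need the law of the noise. Let $n=(t,X/r)$, and let $M$ be the $d\times2$ matrix with columns $Pe_1,Pe_2$. Then $N=M^\top\xi$ and $M^\top M=\Gamma:=I_2-nn^\top$. Take a polar decomposition $M=T\Gamma^{1/2}$, where $T$ is an isometry of $\mathbb R^2$ into $x^\perp$. Setting $Z=T^\top\xi$ gives
$$N=\Gamma^{1/2}Z,\qquad |P\xi|^2=|Z|^2+W,\tag{10}$$
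where $Z\sim\mathcal N(0,I_2)$ and $W\sim\chi^2_{d-3}$ are independent.

By Lemma 1 and (10), the law of the next value of $Y$ depends on $x$ only through $Y$. So $Y$ is a Markov chain. Its state space, given by $|n|\le1$, contains any fixed bounded set for large $d$. We make the remaining points of $\mathbb R^2$ absorbing.

## 3. Reduction to a Gaussian step

Assume (3), and condition on the current state. For a random variable, $O(\epsilon)$ or $o(\epsilon)$ will mean that each of its $L^j$ norms, $j<\infty$, has that order, uniformly for $Y$ in bounded sets. These orders multiply, by Hölder's inequality. An estimate holds *on success* if it holds after the error is multiplied by the indicator of success.

Define
$$w=\frac{W-(d-3)}{\sqrt d},\qquad \eta=\tfrac12(\tau w\,e_1-HY),\qquad U=Z-\tfrac12a_de_1+\sigma\eta.$$
The variable $w$ is a normalised sum of centred i.i.d. variables with all moments, so $w=O(1)$. Therefore $\eta$ and $U$ are $O(1)$. Moreover, $\eta$ is independent of $Z$, and $\mathbb E\eta=-\frac12HY$.

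**Lemma 2.** *The indicator of failure is $o(\sigma)$. On success,*
$$Y'-Y=\sigma U+o(\sigma^2),\qquad R=a_dU_1+o(\sigma).$$

*Proof.* By (3), $d^{-1/2}=o(\sigma)$ and $\Delta=o(\sigma^2)$. Since $c(2+sc)=\Delta-\sigma^2$, we get
$$c=-\tfrac12\sigma^2+o(\sigma^2),\qquad q=1+O(\sigma^2).$$
Also $n=(t_*,0)+o(\sigma)$. The matrix square root is smooth at $\operatorname{diag}(p^2,1)$, so (10) gives
$$N=(pZ_1,Z_2)+o(\sigma),\qquad F=\sigma^2w+o(\sigma^2),\qquad \tau G=-\sigma a_d+\sigma^2\tau w+o(\sigma^2).$$
In particular $G=O(\sigma)$. By Lemma 1, the indicator of failure is at most $|G|/(\kappa^2q^2\sqrt d)=o(\sigma)$.

Now work on success. Since $C\ge0$ and $q\to1$, (4) gives $D=O(\sigma)$. Hence $C+q=2q+D/\sqrt d=2+o(\sigma)$, and (4) improves to
$$\kappa^2D=-\tfrac12G+o(\sigma^2).$$
Substitute this in (5), divided by $p$, and in (6). Using (2),
$$Y_1'-Y_1=\sigma Z_1-\tfrac12\sigma^2(s+\tau^2)Y_1+\tfrac12\tau G+o(\sigma^2),$$
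$$Y_2'-Y_2=\sigma Z_2-\tfrac12\sigma^2sY_2+o(\sigma^2).$$
Together these say $Y'-Y=\sigma U+o(\sigma^2)$. Since $\delta\kappa\zeta=\tau Y_1$, formula (7) now reads
$$R=-\frac{\tau\big(\sigma U_1+o(\sigma^2)\big)}{\sigma^2}\Big(-\frac{\sigma a_d}\tau+O(\sigma^3)\Big)=a_dU_1+o(\sigma).\qquad∎$$

## 4. The accepted step, and the proof of Theorem B

**Lemma 3.** *Let $U\sim\mathcal N(m-\frac a2e_1,\,I_2)$. Uniformly for $m\in\mathbb R^2$ and $a$ in a bounded set,*
$$\mathbb E[U\,A(aU_1)]=\Sigma_am+O(|m|^2),\qquad \mathbb E[UU^\top A(aU_1)]=\Sigma_a+O(|m|+|m|^2).$$

*Proof.* Since $e^{ay_1}\phi(y_1+\frac a2)=\phi(y_1-\frac a2)$, we have
$$f(y):=A(ay_1)\,\phi\big(y_1+\tfrac a2\big)\phi(y_2)=\phi\big(|y_1|+\tfrac{|a|}2\big)\phi(y_2).$$
This function is even in each coordinate. So $\int yf=0$, and $\int yy^\top f=\Sigma_a$ by the definitions of $K$ and $\alpha$.

Shifting a Gaussian multiplies its density by an exponential. For any polynomial $\psi$,
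$$\mathbb E[\psi(U)A(aU_1)]=\int\psi(y)\,e^{\langle m,y\rangle+am_1/2-|m|^2/2}f(y)\,dy.$$
For $|m|\le1$ the exponential equals $1+\langle m,y\rangle+\frac a2m_1+O(|m|^2e^{2|y|})$. Since $f(y)\le\phi(y_1)\phi(y_2)$, both claims follow by integration. For $|m|>1$ they follow from $0\le A\le1$. ∎

**Proof of Theorem B.** Let $I$ be the increment of $Y$ after the accept/reject decision. Since $A$ is bounded and Lipschitz, Lemma 2 gives
$$\mathbb E[I]=\sigma\,\mathbb E[U\,A(a_dU_1)]+o(\sigma^2),\qquad \mathbb E[II^\top]=\sigma^2\,\mathbb E[UU^\top A(a_dU_1)]+o(\sigma^2),$$
and $\mathbb E|I|^4=O(\sigma^4)$. Condition on $\eta$ and apply Lemma 3 with $m=\sigma\eta$. Since $\mathbb E\eta=-\frac12HY$, $\mathbb E|\eta|^2=O(1)$ and $\Sigma_{a_d}\to\Sigma_a$, we obtain
$$\mathbb E[I]=-\tfrac12\sigma^2\Sigma_aHY+o(\sigma^2),\qquad \mathbb E[II^\top]=\sigma^2\Sigma_a+o(\sigma^2).$$
All estimates are uniform for bounded $Y$. The diffusion criterion applies with $\varepsilon_d=\sigma^2$. ∎

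## 5. The stationary start, and the proof of Theorem A

**Lemma 4.** *Under $\pi_d$, the pair $(\zeta,X)$ converges in law to $\mathcal N(0,V)\otimes\mathcal N(0,1/s)$. Equivalently, by (2), $Y$ converges to $\mathcal N(0,H^{-1})$.*

*Proof.* The vector $n=(x_1,x_2)/r$ has density proportional to $e^{L}$ on the unit disc, where
$$L(n)=\tfrac{d-4}2\log(1-|n|^2)-\delta\kappa d\,n_1.$$
At $n_*=(t_*,0)$ we have $\nabla L(n_*)=(-4\delta\kappa,0)$. Also $\nabla^2L=-(d-4)Q$, where
$$Q(n)=\frac{I_2}{1-|n|^2}+\frac{2nn^\top}{(1-|n|^2)^2}\succeq I_2,\qquad Q(n_*)=\operatorname{diag}(1/V,\,1/p^2).$$
Consider $\exp\{L(n_*+y/\sqrt d)-L(n_*)\}$, extended by zero outside its domain. By Taylor's theorem it converges pointwise to $\exp\{-\frac12y^\top Q(n_*)y\}$, and for $d\ge8$ it is at most $\exp\{4\delta\kappa|y|-|y|^2/4\}$. By dominated convergence, $\sqrt d\,(n-n_*)=(\zeta,X/\kappa)$ converges to $\mathcal N(0,\operatorname{diag}(V,p^2))$. Finally, $\kappa^2p^2=1/s$. ∎

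**Proof of Theorem A.** For tangent pCN, $(1+c)^2=1-\sigma^2$, so $\Delta=(s-1)c^2$. Since $\sigma=\ell d^{-1/6}$ and $c\sim-\sigma^2/2$, condition (3) holds with
$$a=\tfrac14(1-s)\tau\ell^3,\qquad |a|=\lambda.$$
By Lemma 4, Theorem B applies with initial law $\mathcal N(0,H^{-1})$. This is a product law and is invariant for the limiting equation, whose coefficient matrices are diagonal. So $\mathcal Y_1$ and $\mathcal Y_2$ are independent and stationary.

Since $d^{1/3}u=\ell^2u/\sigma^2$, the limit in Theorem A is
$$S(u)=(p/\kappa)\,\mathcal Y_1(\ell^2u),\qquad S_\perp(u)=\mathcal Y_2(\ell^2u).$$
The noise variances per unit time are $(p/\kappa)^2\ell^2K(\lambda)=h$ and $\ell^2\alpha(\lambda)=h_\perp$. By (2), the mean-reversion rates are $\frac12\ell^2K(\lambda)(s+\tau^2)=h/(2V)$ and $sh_\perp/2$. ∎

## 6. Further consequences

Nothing in this section is needed for Theorem A.

### Other proposals

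*The drift family.* Let $\sigma=\ell d^{-1/6}$ and $c=-\frac12\sigma^2+\mu\sigma^4+o(\sigma^4)$. Tangent MALA is the case $c=-\frac12\sigma^2$. Then $\Delta=(2\mu+s/4)\sigma^4+o(\sigma^4)$, so Theorem B applies with $a=-(2\mu+s/4)\tau\ell^3$. In [SG] the diffusion limit is stated only for pCN.

*An inexact curvature correction.* Tangent pCN with reference precision $\theta$ has $c=(\sqrt{1-\beta^2}-1)/\theta$ and $\sigma=\beta/\sqrt\theta$. Hence $\Delta=(s-\theta)c^2$, and the curvature correction $\theta=s$ of [SG] is exactly the choice $\Delta=0$. If instead $\theta=s+d^{-\nu}$ with $0\le\nu<\frac12$, then Theorem B applies with $\sigma=\ell d^{-(1-2\nu)/6}$ and $a=\tau\ell^3/4$. The diffusive time scale is then $d^{(1-2\nu)/3}$ steps.

### Acceptance rate and jump distance

Let $\varrho=r\arcsin(|v|/r)$ be the geodesic distance from $x$ to $x'$, with $\varrho=0$ on failure. For tangent pCN, the following contains [SG, Theorems 1 and 2].

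**Corollary C.** *Assume (3) and let $x\sim\pi_d$. Then $R$ converges in law to $\mathcal N(-a^2/2,a^2)$, and*
$$\mathbb E[A(R)]\to\alpha(|a|),\qquad \frac{\mathbb E[\varrho^2A(R)]}{\sigma^2d}\to\alpha(|a|).$$

*Proof.* By Lemma 4, $Y$ is tight. So Lemma 2 gives $R-a(Z_1-a/2)\to0$ in probability. This proves the Gaussian limit and shows that $\mathbb E[A(R)]\to\int f=\alpha(|a|)$.

By (8) and the estimates for $c$ and $F$ in Lemma 2, $|v|^2/(\sigma^2d)\to1$ in probability. Hence $|v|/r\to0$ and $\varrho^2/(\sigma^2d)\to1$ in probability. The last ratio is bounded in $L^2$, because $\varrho\le2|v|\le2|c|\delta\sqrt d+2\sigma|\xi|$. It therefore tends to $1$ in $L^1$, which gives the last claim. ∎

### The fixed-step limit

Fix $\beta\in(0,1)$, and put $\rho=\sqrt{1-\beta^2}$, $c=(\rho-1)/s$ and $\sigma=\beta/\sqrt s$. Then
$$\Delta=0,\qquad \rho=q+c\tau^2,\qquad q>0.$$
By (9), on success $R=Jg+c^2g^2/(2\sigma^2r^2)$, where
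$$J=-\sigma^{-2}\big(\sigma^2+c(1+C)-c^2\delta t/\kappa\big).$$
Set $g=J=0$ on failure. For independent standard normals $Z_1,Z_2,\omega$, define
$$\bar g=\frac1q\Big(\delta\kappa(\rho^2-q)\zeta+\rho\sigma\tau Z_1+\frac{\sigma^2\tau^2\omega}{\sqrt2}\Big),$$
$$\bar J=\frac1{q\kappa^2}\Big(\frac{c^2}{\sigma^2}(\delta\kappa\rho\zeta+\sigma\tau Z_1)+\frac{c\,\omega}{\sqrt2}\Big),\qquad \bar R=\bar J\bar g+\frac{c^2\bar g^2}{2\sigma^2\kappa^2}.$$

**Corollary D** ([SG, Theorem 4]). *Start this chain from $\pi_d$.*

*(i) The failure probability tends to $0$. The triple $(g/\sqrt d,\sqrt d\,J,R)$ converges in law to $(\bar g,\bar J,\bar R)$, with $\zeta\sim\mathcal N(0,V)$ independent of $(Z_1,\omega)$. The mean acceptance probability tends to $\mathbb E[A(\bar R)]\in(0,1)$.*

*(ii) Over any fixed number of steps, $(\zeta,X)$ converges in law to the chain that starts from $\mathcal N(0,V)\otimes\mathcal N(0,1/s)$, proposes $(\zeta+\bar g/(\delta\kappa),\,\rho X+\sigma Z_2)$, and accepts with probability $A(\bar R)$. This chain is reversible for its initial law.*

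*Proof.* First take deterministic states whose coordinates converge to $(\zeta,X)$. By (10) and the central limit theorem for $W$, we have jointly $N\Rightarrow(pZ_1,Z_2)$ and
$$G=F\Rightarrow\bar F:=\sqrt2\,\sigma^2\omega+2c\sigma\tau Z_1+2c^2\delta\kappa\tau^2\zeta.$$
By Lemma 1, the failure probability tends to $0$, $C\to q$ in probability, and $D\Rightarrow-\bar F/(2q\kappa^2)$. Formulas (5) and (6) and the definition of $J$ then give, jointly,
$$\frac g{\sqrt d}\Rightarrow\sigma\tau Z_1+c\delta\kappa(s+\tau^2)\zeta+\frac{\tau^2\bar F}{2q},\qquad \sqrt d\,J\Rightarrow\frac{c\bar F}{2q\kappa^2\sigma^2}+\frac{c^2\delta\zeta}{\kappa\sigma^2},$$
and $X'\Rightarrow\rho X+\sigma Z_2$. The two displayed limits are $\bar g$ and $\bar J$, since $\rho=q+c\tau^2$ and $\rho^2-q=qc(s+\tau^2)+c^2\tau^4$. Hence also $R\Rightarrow\bar R$. As $A$ is bounded and continuous, the transition laws converge along every convergent sequence of states.

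By Skorokhod representation and bounded convergence, these limits extend to random states that converge in law, jointly with their past. Lemma 4 and induction on the number of steps give the convergence statements in (i) and (ii).

The projection onto the tangent space has Jacobian $C=\langle x,x'\rangle/r^2$, which is symmetric in $x$ and $x'$ (compare [ZHG]). So (1) is the log Metropolis–Hastings ratio for $\pi_d$, and consecutive stationary states are exchangeable. Exchangeability passes to the limit, which proves reversibility.

Finally, $\mathbb E[A(\bar R)]>0$ because $\bar R$ is finite. At $(\zeta,Z_1,\omega)=(0,0,1)$ we have $\bar g>0$ and
$$\frac{\bar R}{\bar g}=\frac{c\,(1+c\tau^2/2)}{\sqrt2\,q\kappa^2}<0,$$
since $-1<c\tau^2<0$. Thus $\bar R<0$ on a nonempty open set, and $\mathbb E[A(\bar R)]<1$. ∎

## References

- **[DSZ]** P. Dobson, J. M. Sanz-Serna and K. C. Zygalakis, *Optimal scaling of MCMC algorithms: the Hamiltonian approach*, arXiv:2607.00586 (2026).
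- **[EK]** S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- **[SG]** N. Shkeir and T. Grafke, *Optimal scaling and curvature correction for constrained MCMC on spheres*, arXiv:2610.17946 (2026).
- **[SV]** D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
- **[VK]** J. Vogrinc and W. S. Kendall, *Counterexamples for optimal scaling of Metropolis–Hastings chains with rough target densities*, Ann. Appl. Probab. 31 (2021); arXiv:1910.09485.
- **[ZBK]** G. Zanella, M. Bédard and W. S. Kendall, *A Dirichlet form approach to MCMC optimal scaling*, Stochastic Process. Appl. 127 (2017); arXiv:1606.01528.
- **[ZHG]** E. Zappa, M. Holmes-Cerfon and J. Goodman, *Monte Carlo on manifolds: sampling densities and integrating functions*, Comm. Pure Appl. Math. 71 (2018), 2609–2647.
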